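\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Wp}{\mathcal W_p}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\pr}{\mathfrak p}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Quantitative rigidity of Wasserstein spaces]{Quantitative isometric rigidity of Wasserstein spaces over closed manifolds}
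\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every closed Riemannian manifold and every $p\ge1$, we prove that an $\eps$-isometry of the $p$-Wasserstein space lies within $C\eps^{1/\max\{2,p\}}\log(1/\eps)$ of the push-forward by an isometry. The exponent is independent of the dimension and is optimal for $p=2$. The constant must depend on the dimension, already for spheres. We also recover the manifold, with a rate, from approximate knowledge of its Wasserstein space.
\end{abstract}

\maketitle

\section{Introduction}

The probability measures on a metric space $X$ can be metrized in many ways, and for each choice one may ask which symmetries the resulting space has. The answer is known for the Kolmogorov--Smirnov distance on the line \cite{DM} and for the L\'evy--Prokhorov distance on separable Banach spaces \cite{GT}. The $p$-Wasserstein space $\Wp(X)$ is called \emph{isometrically rigid} if each of its isometries is the push-forward $\psi_\#$ by an isometry $\psi$ of $X$. For manifolds, we recall the following results.
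\begin{itemize}
\item[-] Kloeckner \cite{K} found that $\mathcal W_2(\R^n)$ is not rigid: measures can be rotated about their barycentres.
\item[-] Santos-Rodr\'iguez \cite{SR} proved rigidity for closed manifolds of positive curvature when $p=2$, and for compact rank one symmetric spaces when $p>1$. Geh\'er, Titkos and Virosztek \cite{GTV} settled tori and spheres for all $p\ge1$ by means of Wasserstein potentials.
\item[-] Lenze \cite{L} showed that for a complete Riemannian manifold $M$, the space $\mathcal W_2(M)$ is rigid exactly when $M$ has no Euclidean de Rham factor.
\end{itemize}
Beyond manifolds, a generic compact metric space has a rigid Wasserstein space and can be recovered from it \cite{BSTV}. Compact subsets of the line are studied in \cite{S}.

All these theorems require distances to be preserved exactly. Following Hyers and Ulam \cite{HU}, one may ask what remains when they are only preserved approximately. Call a map an \emph{$\eps$-isometry} if it changes distances by at most $\eps$ and has $\eps$-dense image. For compact $X$, a soft argument shows that rigidity survives small errors, and qualitative stability results for Gromov--Hausdorff convergence appear in \cite{A}. To our knowledge no rate was known, even for the circle. Potentials alone do not suggest a good one. They smooth the measure strongly, and on the torus with $p=2$ they do not even determine it.

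Our main result is \textbf{Theorem \ref{thm:main}}. It implies that for a closed Riemannian manifold $M$ and $p\ge1$, every $\eps$-isometry $\Phi$ of $\Wp(M)$ with $0<\eps\le 1/2$ satisfies
\begin{equation}\label{eq:intro}
\sup_\mu W_p\big(\Phi(\mu),\psi_\#\mu\big)\le C\,\eps^{1/\max\{2,p\}}\log(1/\eps)
\end{equation}
for some isometry $\psi$ of $M$, with $C=C(M,p)$. The theorem also allows the second base space to be an arbitrary compact metric space, which then has to be close to $M$. Letting $\eps\to0$ gives back the theorems of \cite{GTV} and the closed case of \cite{L}; the proof does not use them.

Two examples delimit the result. By \textbf{Theorem \ref{thm:sharp}}, the exponent in \eqref{eq:intro} is optimal for $p=2$ on every $M$, and the exponent in Theorem \ref{thm:main} is optimal for all $p\ge2$. By \textbf{Theorem \ref{thm:sphere}}, Wasserstein spheres of high dimension have almost isometries that are far from every push-forward. We do not know the best exponent for $p<2$, nor whether the logarithm is needed.

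The proof first shows that measures on suitable pairs of points move by only $O(\eps)$. This step builds on two ideas used in the exact setting: orthogonal supports \cite{K}, and measuring bisectors with two-point measures \cite{GTV}. It gives control of all one-dimensional marginals in a special chart. To pass to the whole measure without a dimensional loss, we place a Hamming cube of measures at each scale and use a random self-correction argument in the spirit of \cite{BLR}.

\section{Wasserstein potentials and tame functions}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\ge1$, $p\ge1$ is fixed, and $q=\max\{2,p\}$. We write $A\lesssim B$ for $A\le CB$. Constants may depend on $M$, $p$ and auxiliary objects chosen once, such as a chart. They never depend on $\eps$, on the measures, or on a scale. For background we refer to \cite{V}.

On a compact metric space $(X,d)$ put $c=d^p$. For Borel probability measures $\mu,\nu$, let $\C(\mu,\nu)$ be the minimum of $\int c\dd\pi$ over their couplings $\pi$. The space $\Wp(X)$ of these measures, with the metric $W_p=\C^{1/p}$, is compact. We write $\mu(f)=\int f\dd\mu$. The \emph{Wasserstein potential} of $\mu$ is
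\[
\T_\mu(x)=\C(\mu,\delta_x)=\mu\big(c(\cdot,x)\big).
\]
The function $\C$ is jointly convex. Since $c$ is Lipschitz in each variable with constant $L=p(\diam X)^{p-1}$, gluing couplings gives
\begin{equation}\label{eq:lip}
|\C(\mu,\xi)-\C(\nu,\xi)|\le L\,W_1(\mu,\nu).
\end{equation}

An \emph{$\eps$-correspondence} between $\Wp(X)$ and $\Wp(Y)$ is a relation $\sim$ in which every measure on either side has at least one partner, and
\[
|\C(\mu_1,\mu_2)-\C(\nu_1,\nu_2)|\le\eps\qquad\text{whenever }\mu_1\sim\nu_1,\ \mu_2\sim\nu_2 .
\]
For $\eps\le1$, an $\eps$-isometry $\Phi$ gives a $C\eps$-correspondence: let $\mu\sim\nu$ if $W_p(\Phi(\mu),\nu)\le\eps$.

We shall often compare the optimal coupling with the independent one. Put
\[
G(\mu,\nu)=\iint c\dd\mu\dd\nu-\C(\mu,\nu)\ge0,\qquad \dev_\mu f=\mu\big(|f-\mu(f)|\big).
\]

\begin{lemma}\label{lem:gain}
For all $\mu$ and $\nu$,
\[
4G(\mu,\nu)\ge\iint\dev_\mu\big(c(\cdot,y)-c(\cdot,y')\big)\dd\nu(y)\dd\nu(y')\ge\int\dev_\mu\big(c(\cdot,y)-\T_\nu\big)\dd\nu(y).
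\]
\end{lemma}

\begin{proof}
Sample $x,x'$ from $\mu$ and $y,y'$ from $\nu$, independently. Match $\{x,x'\}$ with $\{y,y'\}$ in the cheaper way, and give each pair mass $1/2$. The expectation is a coupling of cost
\[
\iint c\dd\mu\dd\nu-\tfrac14\E\,|c(x,y)-c(x,y')-c(x',y)+c(x',y')|.
\]
Apply Jensen's inequality first in $x'$ and then in $y'$.
\end{proof}

We need two facts about $M$. First, there are $\kappa,r_0>0$ such that for all $y,y'\in M$,
\begin{equation}\label{eq:sep}
c(\cdot,y)-c(\cdot,y')\ge\kappa\, d(y,y')\quad\text{on some ball of radius }r_0.
\end{equation}
If $y'$ is close to $y$, centre the ball at a fixed distance beyond $y'$ on the geodesic from $y$, and use the first variation formula. Otherwise centre it at $y'$. Second, $d^2$ is uniformly semiconcave. That is, if $v\in T_xM$ is \emph{minimizing}, meaning $d(x,\exp_xv)=|v|$, then
\begin{equation}\label{eq:sc}
d(\exp_xv,\exp_xu)^2\le|v-u|^2+C|u|^2\qquad(u\in T_xM).
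\end{equation}
For $p>1$, $\bar p=\min\{2,p\}$ and $|u|\le1$, it follows that
\begin{equation}\label{eq:scp}
c(\exp_xv,\exp_xu)\le|v|^p-p|v|^{p-2}\inner vu+C|u|^{\bar p}.
\end{equation}

An $\eps$-correspondence of $\Wp(M)$ with itself is \emph{normalized} if $\delta_x\sim\delta_x$ for all $x$. Its inverse is then normalized too. Until the end of Section \ref{sec:norm} we consider only normalized correspondences, and $\mu'$ denotes any measure with $\mu\sim\mu'$. For $f\in C(M)$, let $\|f\|_*$ be the least $K\in[0,\infty]$ such that
\[
|\mu(f)-\mu'(f)|\le K\eps
\]
for all $\eps>0$, all normalized $\eps$-correspondences and all $\mu\sim\mu'$. This is a seminorm that vanishes on constants. We call $f$ \emph{tame} if $\|f\|_*<\infty$. It suffices to check this for small $\eps$. Put
\[
Q_\lambda f(x)=\min_{y\in M}\{\lambda c(x,y)+f(y)\}\qquad(\lambda>0).
\]

\begin{lemma}\label{lem:tame}
We have $\|c(\cdot,a)\|_*\le1$, $\ \|Q_\lambda f\|_*\le\|f\|_*+\lambda$, and $|G(\mu,\nu)-G(\mu',\nu')|\le3\eps$.
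\end{lemma}

\begin{proof}
The first claim says that $|\T_\mu-\T_{\mu'}|\le\eps$, which holds because $\delta_a\sim\delta_a$. Applied twice, it shows that $\iint c\dd\mu\dd\nu$ changes by at most $2\eps$. This gives the third claim. For the second, note that
\[
\mu(Q_\lambda f)=\min_\eta\{\lambda\C(\mu,\eta)+\eta(f)\}.
\]
If $\eta$ is a minimizer, testing with $\eta'$ gives $\mu'(Q_\lambda f)\le\mu(Q_\lambda f)+(\lambda+\|f\|_*)\eps$. The inverse relation gives the opposite bound.
\end{proof}

As a first application we obtain tame functions with a conical minimum:
\[
V_b(x)=\max_{y\in M}\{c(y,b)-c(y,x)\}=-Q_1\big(-c(\cdot,b)\big)(x).
\]
This function is $L$-Lipschitz in $b$ and in $x$, it vanishes at $b$, and $V_b\ge\kappa\,d(\cdot,b)$ by \eqref{eq:sep}. If $p=1$, then $V_b=d(\cdot,b)$. If $p>1$, let the maximum be attained at $\exp_xv$ with $v$ minimizing, and put $\zeta=p|v|^{p-2}v$. Then \eqref{eq:scp} gives
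\begin{equation}\label{eq:sub}
V_b(\exp_xu)\ge V_b(x)+\inner\zeta u-C|u|^{\bar p}\qquad(|u|\le1).
\end{equation}

The square torus with $p=2$ shows the limits of these operations. The sums $\sum_if_i(x_i)$ include every $c(\cdot,a)$ and are preserved by $Q_\lambda$, so they detect only the marginals of a measure. The next section uses $G$ to get past this obstacle.

\section{Stability of two-point measures}

Near a point $o\in M$ we use normal coordinates, which identify a neighbourhood of $o$ with a ball in $T_oM$.

\begin{lemma}\label{lem:blow}
There is a convex, positively homogeneous function $N\ge\kappa|\cdot|$ on $T_oM$ such that, for each $b\in T_oM$, the functions $f_r(x)=r^{-1}V_{rb}(rx)$ converge locally uniformly to $N(x-b)$ as $r\to0$. If $N$ is differentiable at $x_0-b$ and $\tau>0$, then there is a ball about $x_0$ on which $f_r-\inner{\nabla N(x_0-b)}{\cdot}$ is $\tau$-Lipschitz for all small $r$.
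\end{lemma}

\begin{proof}
For $p=1$ this is clear, with $N=|\cdot|$. For $p>1$, let $N(u)$ be the maximum of $p|v|^{p-2}\inner vu$ over the minimizing $v\in T_oM$.

If $v$ is minimizing and $t<1$, then $c(\exp_o(tv),\cdot)$ is $C^1$ near $o$. Testing with $y=\exp_o(tv)$ and letting $t\to1$ gives $\liminf f_r(x)\ge N(x-b)$. Conversely, apply \eqref{eq:sub} at $rx$, with $\exp_{rx}u=rb$. Limits of minimizing vectors are minimizing, so $\limsup f_r(x)\le N(x-b)$. The convergence is locally uniform because the $f_r$ are equi-Lipschitz.

Finally, suppose that $r_j\to0$, $x_j\to x_0$ and $\nabla f_{r_j}(x_j)\to\zeta$. Passing to the limit in \eqref{eq:sub} shows that $\zeta$ is a subgradient of $N$ at $x_0-b$. Hence $\zeta=\nabla N(x_0-b)$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:atom}
Let $p>1$. There is $s>0$ with the following property. For every $\tau>0$ and all sufficiently small $\eps$, if $\xi(\{x_0\})\ge1-s$, then $\xi'(B(x_0,\tau))\ge1/2$.
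\end{lemma}

\begin{proof}
Write $V=V_{x_0}$. Apply \eqref{eq:sub} with $\exp_xu=x_0$. It shows that $V$ increases with speed at least $\kappa/2$ along the geodesics from $x_0$, up to a fixed distance $r_1$. For $\tau<r_1$ put
\[
f=V+\tau^{-1}(V-Q_\lambda V),\qquad\lambda=\kappa\tau^{1-p}/4.
\]
This function is tame and nonnegative, and it vanishes at $x_0$. Since $V-Q_\lambda V\le\max_{t\ge0}(Lt-\lambda t^p)\lesssim\tau$, it is bounded independently of $\tau$.

If $\tau\le d(x,x_0)\le r_1$, test $Q_\lambda V(x)$ with the point at distance $\tau$ from $x$ towards $x_0$. This gives $V(x)-Q_\lambda V(x)\ge\kappa\tau/4$. Thus $f\ge\kappa_1:=\min\{\kappa/4,\kappa r_1\}$ outside $B(x_0,\tau)$. Consequently
\[
\kappa_1\,\xi'\big(M\setminus B(x_0,\tau)\big)\le Cs+\|f\|_*\eps,
\]
with $C$ independent of $\tau$. Take $s=\min\{1/2,\kappa_1/(4C)\}$.
\end{proof}

\begin{proposition}\label{prop:two}
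Let $o\in M$. For almost every unit vector $w\in T_oM$ there are $a_1,a_2>0$ such that, for every sufficiently small $r$, the points $z_1=\exp_o(-ra_1w)$ and $z_2=\exp_o(ra_2w)$ satisfy
\[
W_1(\eta,\eta')\lesssim\eps\qquad\text{for all $\eta$ supported on }\{z_1,z_2\}.
\]
The constant may depend on $z_1$ and $z_2$.
\end{proposition}

\begin{proof}
\emph{Step 1 -- A tame function with two wells.}
For almost every $w$, the function $N$ is differentiable at $w$ and $-w$. Put $a_1=N(-w)$, $a_2=N(w)$, $b_1=-a_1w$, $b_2=a_2w$, and
\[
F_0(x)=N(x-b_1)+N(x-b_2)-N(x)-a_1a_2.
\]
At $x=tw$ this equals $N(x-b_1)$ if $t\le0$, and $N(x-b_2)$ if $t\ge0$.

The gradients of $N(\cdot-b_2)$ and $N$ agree at $b_1$. By Lemma \ref{lem:blow}, $V_{z_2}-V_o$ is therefore $\kappa/4$-Lipschitz on $B(z_1,\tau r)$ for small $r$, with $\tau>0$ independent of $r$. The same holds with the indices exchanged.

The values of $V_{z_1}+V_{z_2}-V_o$ at $z_1$ and $z_2$ differ by $o(r)$. Fix a point $a\ne o$ near $o$ on the line $\R w$. Adding a term $t_rc(\cdot,a)$ with $t_r\to0$, and a constant, we obtain a tame function $F$ vanishing at $z_1$ and $z_2$. For small $r$ it has these properties:
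\begin{itemize}
\item[-] $F\ge\frac\kappa2d(\cdot,z_i)$ on $B(z_i,\tau r)$;
\item[-] $F\ge\frac\kappa2d(\cdot,z_1)-Cr$ on $M$, so $F>0$ outside $B(o,Rr)$ for a fixed $R$;
\item[-] $r^{-1}F(r\,\cdot)\to F_0$ locally uniformly.
\end{itemize}
Hence, for small $r$, the set $K=\{F\le0\}\setminus\{z_1,z_2\}$ is a compact subset of $B(o,Rr)$ that misses the line $\R w$. If $p=1$, then $F_0(x)=|x+w|+|x-w|-|x|-1$. This is positive except at $\pm w$, since $|x+w|+|x-w|\ge2\max\{|x|,1\}$. So in that case $K$ is empty. Now fix $r$.

\emph{Step 2 -- Some neighbourhood $U$ of $K$ satisfies $\eta'(U)\lesssim\eps$.}
We may assume that $p>1$. By compactness, it is enough to find such a neighbourhood of a given $y_0\in K$.

Let $h=c(\cdot,z_1)-c(\cdot,z_2)$, and let $x_0$ be the midpoint of $z_1$ and $z_2$. Near $x_0$ the set $H=\{h=0\}$ is a hypersurface orthogonal to the line. The gradient of $c(\cdot,y_0)-c(\cdot,z_1)$ at $x_0$ is not parallel to the line, so this function is not constant on $H$. Put $f_y=c(\cdot,y)-\T_\eta$. On $H$ we have $\T_\eta=c(\cdot,z_1)$. Thus there are $x_1\in H$, $\gamma>0$ and a neighbourhood $U_0$ of $y_0$, all independent of $\eta$, such that
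\[
|f_y(x_1)-f_y(x_0)|\ge\gamma\qquad(y\in U_0).
\]

Let $\xi=(1-s)\delta_{x_0}+s\delta_{x_1}$, with $s$ from Lemma \ref{lem:atom}. All couplings of $\xi$ and $\eta$ have the same cost, so $G(\xi,\eta)=0$. Lemmas \ref{lem:gain} and \ref{lem:tame} give
\begin{equation}\label{eq:dev}
\int\dev_{\xi'}f_y\dd\eta'(y)\lesssim\eps.
\end{equation}
The function $f_y$ is $2L$-Lipschitz and $\|f_y\|_*\le2$. For $y\in U_0$ we therefore have $|\xi'(f_y)-f_y(x_0)|\ge s\gamma-2\eps$. On the other hand, for small $\eps$, half of the mass of $\xi'$ lies within $s\gamma/(4L)$ of $x_0$. Hence $\dev_{\xi'}f_y\ge s\gamma/8$ on $U_0$, and \eqref{eq:dev} yields $\eta'(U_0)\lesssim\eps$.

\emph{Step 3 -- Conclusion.}
Outside $U$ we have $d(\cdot,\{z_1,z_2\})\lesssim F$. Since $|\eta'(F)|\lesssim\eps$ and $\eta'(U)\lesssim\eps$, the measure $\eta'$ is within $C\eps$ in $W_1$ of a measure on $\{z_1,z_2\}$. The weights of that measure differ from those of $\eta$ by $O(\eps)$, because $h$ is tame and $h(z_1)\ne h(z_2)$.
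\end{proof}

Call a Lipschitz function $h$ \emph{totally tame} if $\sup_{t\in\R}\|(h-t)_+\|_*<\infty$. Writing a function $\phi$ of one variable as an integral of the functions $(\cdot-t)_+$, we then get
\begin{equation}\label{eq:ridge}
\|\phi\circ h\|_*\lesssim\sup|\phi'|+\operatorname{Var}(\phi'),
\end{equation}
where the supremum and the total variation are taken over the range of $h$.

\begin{corollary}\label{cor:hinge}
Let $o\in M$.
\begin{itemize}
\item[(a)] For almost every unit vector $w\in T_oM$ there is a totally tame $h$, smooth near $o$, with $h(o)=0$ and $\nabla h(o)=w$.
\item[(b)] For every neighbourhood $U$ of $o$ there is a tame $g\ge0$ that vanishes near $o$ and satisfies $g\ge1$ outside $U$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $z_1,z_2$ from Proposition \ref{prop:two}, and let $h=c(\cdot,z_1)-c(\cdot,z_2)$. Then
\[
\mu\big(c(\cdot,z_1)-(h-t)_+\big)=\min_\eta\big\{\C(\mu,\eta)+t\,\eta(\{z_2\})\big\},
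\]
where $\eta$ runs over the measures on $\{z_1,z_2\}$. By the proposition and \eqref{eq:lip}, we have $|\C(\mu,\eta)-\C(\mu',\eta)|\lesssim\eps$ for all such $\eta$. So $h$ is totally tame. Its gradient at $o$ is a positive multiple of $w$, and (a) follows by rescaling and adding a constant.

For (b), let $x\ne o$. The function $c(x,\cdot)-c(o,\cdot)$ is smooth with nonzero gradient at a midpoint of $x$ and $o$. Applying the construction at that midpoint, with generic $w$ and small $r$, gives a totally tame $h$ with $h(x)\ne h(o)$. A suitable function $(\pm h-t)_+$ is then tame, positive at $x$, and zero near $o$. By compactness, a finite positive combination of such functions has the required properties.
\end{proof}

\section{Stability of normalized correspondences}\label{sec:norm}

Fix $o\in M$ and write $\one=(1,\dots,1)\in\R^n$. Choose a Euclidean norm $\|\cdot\|$ on $\R^n$ such that
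\begin{itemize}
\item[(N1)] $\|\one\|=1$, and $\|k\|\ge2$ for all $k\in\Z^n\setminus\{0,\pm\one\}$;
\item[(N2)] every point of $\frac13\Z^n$ has a unique nearest point in $\Z^n$.
\end{itemize}
For (N1), stretch the directions orthogonal to $\one$ by a large factor. For (N2), perturb the quadratic form so that its coefficients are linearly independent over $\mathbb Q$, and renormalize. Rational vectors of equal length then agree up to sign. A tie at $x\in\frac13\Z^n$ would force $2x\in\Z^n$, hence $x\in\Z^n$, and then there is no tie.

By Corollary \ref{cor:hinge}, for any $\tau>0$ there are totally tame functions $u_1,\dots,u_n$ that vanish at $o$ and form a chart $u$ on a neighbourhood $U$ of $o$, with
\[
(1-\tau)\|u(x)-u(y)\|\le d(x,y)\le(1+\tau)\|u(x)-u(y)\|\qquad(x,y\in U).
\]
We identify points of $U$ with their coordinates. Take $g$ as in Corollary \ref{cor:hinge}(b), and $b\in(0,1)$ such that the cube $Q=[-3b,3b]^n$ lies in $U\cap\{g=0\}$.

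Put $\rho_k=3^{-k}$, and let $\varphi_k\colon\rho_{k+1}\Z^n\to\rho_k\Z^n$ be the nearest point map for $\|\cdot\|$. We take $\tau$ so small that $2(1-\tau)^p>(1+\tau)^p$ and, using (N2) and periodicity, that
\begin{equation}\label{eq:margin}
d(x,z)-d(x,\varphi_k(x))\gtrsim\rho_k\qquad\big(z\in\rho_k\Z^n,\ z\ne\varphi_k(x)\big)
\end{equation}
whenever the points involved lie in $Q$.

A \emph{grid of mesh} $\rho\le1$ is a nonempty product $\Gamma=I_1\times\dots\times I_n\subset Q$ with $I_i\subset\rho\Z$. Fix a Borel nearest point map $\pr_\Gamma\colon M\to\Gamma$, and put
\[
\Delta_\Gamma=\rho^{p-1}d(\cdot,\Gamma)+d(\cdot,\Gamma)^p,\qquad E=\eps\rho^{-q}.
\]

\begin{lemma}\label{lem:grid}
Let $\Gamma$ be a grid of mesh $\rho$, and let $R\ge1$ be a constant.
\begin{itemize}
\item[(a)] If $\mu$ is supported on $\Gamma$, then $\mu'(\Delta_\Gamma)\lesssim\rho^pE$.
\item[(b)] If $d(\cdot,\Gamma)\le R\rho$ on $\supp\mu$, then $\mu(d(\cdot,\Gamma)^p)\le\mu'(d(\cdot,\Gamma)^p)+C\rho^pE$.
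\end{itemize}
\end{lemma}

\begin{proof}
The function
\[
P=g+\sum_i\big(\rho^{p-1}\operatorname{dist}(u_i,I_i)+\operatorname{dist}(u_i,I_i)^p\big)
\]
vanishes on $\Gamma$ and satisfies $\Delta_\Gamma\lesssim P$. The gaps $J$ between consecutive points of $I_i$ have length at least $\rho$ and bounded total length. So there are $O(1/\rho)$ of them, and $\sum|J|^{p-1}\lesssim\rho^{p-q}$. By \eqref{eq:ridge}, $\|P\|_*\lesssim\rho^{p-q}$. This proves (a).

For (b), let $F=Q_1(KP)$ with a large constant $K$. Clearly $F\le d(\cdot,\Gamma)^p$. If $t=d(x,\Gamma)\le R\rho$, then for every $y$,
\[
c(x,y)\ge t^p-pt^{p-1}d(y,\Gamma)\ge t^p-KP(y).
\]
So $F=d(\cdot,\Gamma)^p$ on $\supp\mu$. It remains to note that $\|F\|_*\lesssim\rho^{p-q}$ by Lemma \ref{lem:tame}.
\end{proof}

The next lemma says that cheapest paths between grids remain almost cheapest on the other side of the correspondence.

\begin{lemma}\label{lem:path}
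Let $1\le j\le3$, let $\Gamma_0,\dots,\Gamma_j$ be grids of mesh $\rho$, and put $D=d(\cdot,\Gamma_j)^p$. Assume that $D\le(R\rho)^p$ on $\Gamma_0$. Assume also that every path $(y_0,\dots,y_j)\in\Gamma_0\times\dots\times\Gamma_j$ has nonnegative \emph{excess} $\sum_ic(y_{i-1},y_i)-D(y_0)$. If $\mu_i$ is supported on $\Gamma_i$ and
\[
\sum_i\C(\mu_{i-1},\mu_i)\le\mu_0(D),
\]
then there is a random path, in which $y_i$ has law $(\pr_{\Gamma_i})_\#\mu_i'$, whose expected excess is $\lesssim\rho^pE$.
\end{lemma}

\begin{proof}
Glue optimal couplings of the consecutive measures $\mu_i'$ into a random path $(x_i)$, and let $y_i=\pr_{\Gamma_i}(x_i)$. Put
\[
S=\sum_i c(x_{i-1},x_i),\qquad\hat S=\sum_i c(y_{i-1},y_i),\qquad\Delta=\sum_i\Delta_{\Gamma_i}(x_i).
\]
Lemma \ref{lem:grid} gives $\E\Delta\lesssim\rho^pE$ and $\E(S-D(x_0))\le C\rho^pE$.

Pointwise, $D(x_0)\le D(y_0)+C\Delta$ and $\hat S\le C_1(S+\Delta)$ with $C_1\ge1$. If $\hat S\le2C_1(R\rho)^p$, all steps of $(y_i)$ have length $O(\rho)$, and so $S\ge\hat S-C\Delta$. Otherwise $D(y_0)\le\hat S/(2C_1)$, and so $S-D(y_0)+\Delta\ge\hat S/(2C_1)$. In both cases
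\[
\hat S-D(y_0)\le2C_1\big(S-D(x_0)+C'\Delta\big).
\]
Take expectations.
\end{proof}

We now come to the step that removes the dimension from the exponent. It is purely combinatorial. We write $\|\cdot\|_{TV}$ for the total variation norm.

\begin{lemma}\label{lem:cube}
Let $Z$ be a finite set whose points are separated by subsets $D_1,\dots,D_\ell$, with $\ell\ge1$. Let $m,m'$ be probability measures on $Z$, and let $\theta_A$, $A\subset Z$, be nonnegative measures on $Z$. Assume that
\begin{itemize}
\item[(i)] $\theta_A(S)\le\theta_B(S)+E$ and $\theta_A(S)\le m'(S)+E$, for all $A\subset B\subset Z$ and $S\subset Z$;
\item[(ii)] $|\theta_A(D)-m(A\cap D)|\le E$ for all $A$, whenever $D$ is $Z$, some $D_i$, or some $D_i^c$.
\end{itemize}
Then $\|m-m'\|_{TV}\lesssim\ell E$.
\end{lemma}

\begin{proof}
Let $D$ be as in (ii). If $B\cap D=B_0\cap D$ and $S\subset D$, then
\begin{equation}\label{eq:loc}
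\theta_B(S)=\theta_B(D)-\theta_B(D\setminus S)\le\theta_{B\cap D}(S)+3E\le\theta_{B_0}(S)+4E.
\end{equation}
Let $\mathcal B_j$ be the algebra generated by $D_1,\dots,D_j$. Put $a_j=\E\,\theta_B(B^c)$, where $B$ is uniformly distributed in $\mathcal B_j$. By (ii), $a_0\le E$.

If $B_0,B_1$ are independent and uniform in $\mathcal B_j$ and $D=D_{j+1}$, then $B=(B_0\cap D)\cup(B_1\cap D^c)$ is uniform in $\mathcal B_{j+1}$. By \eqref{eq:loc},
\[
\theta_B(B^c)\le\theta_{B_0}(B_0^c\cap D)+\theta_{B_1}(B_1^c\cap D^c)+8E.
\]
Since $B_0$ and $B_1$ have the same law, $a_{j+1}\le a_j+8E$. Thus $a_\ell\le9\ell E$.

Now fix $A\subset Z$, and let $B$ be a uniformly random subset of $Z$. Then $B'=(A\triangle B)^c$ is uniform too, and $S:=A\cap B=B\cap B'$. By (ii) and (i),
\[
m(S)\le\theta_S(S)+\theta_S(B^c)+\theta_S(B'^c)+E\le m'(S)+\theta_B(B^c)+\theta_{B'}(B'^c)+4E.
\]
Taking expectations gives $\frac12(m(A)-m'(A))\le2a_\ell+4E$.
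\end{proof}

\begin{proposition}\label{prop:tv}
Let $Z\subset[-2b,2b]^n$ be a grid of mesh $\rho=\rho_k\le b$. If $\mu$ is supported on $Z$, then
\[
\|\mu-(\pr_Z)_\#\mu'\|_{TV}\lesssim k\,\eps\rho^{-q}.
\]
\end{proposition}

\begin{proof}
Put $z^*=z+\frac\rho3\one$, $\ Z^*=\{z^*:z\in Z\}$ and $\Lambda=\frac\rho3\Z^n\cap Q$. For $A\subset Z$, let $\mu_A$ arise from $\mu$ by moving the mass at each $z\in A$ to $z^*$. Fix partners $\mu_A'$, with $\mu_\emptyset'=\mu'$, and define
\[
m=\mu,\qquad m'=(\pr_Z)_\#\mu',\qquad\theta_A(\{z\})=\big((\pr_\Lambda)_\#\mu_A'\big)(\{z^*\}).
\]

Consider a path in $Z\times\Lambda\times\Lambda\times Z^*$ starting at $z$. Call it \emph{good} if it has exactly one nonzero step, and this step goes from $z$ to $z^*$. Any other path has two nonzero steps, or a nonzero step different from $\pm\frac\rho3\one$. By (N1) it costs at least $2((1-\tau)\rho/3)^p$, whereas $c(z,z^*)\le((1+\tau)\rho/3)^p$. So good paths have excess zero, and all others have excess $\gtrsim\rho^p$.

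For $A\subset B$, Lemma \ref{lem:path} therefore applies to $\mu_\emptyset,\mu_A,\mu_B,\mu_Z$, with mesh $\rho/3$. The resulting random path is good with probability $1-O(E)$. On a good path, $y_1=z^*$ implies $y_2=z^*$ and $y_0=z$. This gives hypothesis (i) of Lemma \ref{lem:cube}, with $CE$ in place of $E$. It also shows that $(\pr_\Lambda)_\#\mu_A'$ has mass $O(E)$ outside $Z\cup Z^*$.

Let $D=\{z\in Z:u_i(z)\in J\}$ with $J\subset\rho\Z$. Let $\phi$ be the piecewise linear function that equals $1$ on $J+\rho/3$ and $0$ at the other points of $\frac\rho3\Z$. Then $\mu_A(\phi\circ u_i)=m(A\cap D)$, and $\|\phi\circ u_i\|_*\lesssim\rho^{-2}$ by \eqref{eq:ridge}. The function $\phi\circ u_i$ is $O(1/\rho)$-Lipschitz. By Lemma \ref{lem:grid}(a), projecting $\mu_A'$ to $\Lambda$ changes its integral by $O(E)$. Hence
\[
\theta_A(D)=m(A\cap D)+O(E).
\]
The binary digits of the coordinates give $O(k)$ such sets $D$ that separate the points of $Z$. Lemma \ref{lem:cube} finishes the proof.
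\end{proof}

\begin{theorem}\label{thm:norm}
For every normalized $\eps$-correspondence with $0<\eps\le1/2$ and all $\mu\sim\mu'$,
\[
W_p(\mu,\mu')\lesssim\eps^{1/q}\log(1/\eps).
\]
\end{theorem}

\begin{proof}
We may assume that $\eps$ is small.

\emph{Step 1 -- Measures supported in $[-b,b]^n$.}
Choose $A\ge1$ with $|\varphi_k(x)-x|_\infty\le A\rho_k$ for all $x$ and $k$, and choose $k_0$ with $2A\rho_{k_0}\le b$. For $k\ge k_0$ put
\[
Z_k=\rho_k\Z^n\cap[-b-2A\rho_k,\,b+2A\rho_k]^n,\qquad E_k=\eps\rho_k^{-q}.
\]
Then $\varphi_k(Z_{k+1})\subset Z_k$. Let $K$ be the largest integer with $\rho_K^q\ge\eps$. Thus $K\lesssim\log(1/\eps)$, $\ \rho_K\lesssim\eps^{1/q}$, and $\eps\le\rho_k^pE_k\le\rho_K^p$ for $k\le K$.

Put $\mu_K=(\pr_{Z_K})_\#\mu$ and $\mu_k=(\varphi_k)_\#\mu_{k+1}$ for $k_0\le k<K$. Fix partners $\mu_k'$, and let $\nu_k=(\pr_{Z_k})_\#\mu_k'$. The distances $W_p(\mu,\mu_K)$, $W_p(\mu',\mu_K')$ and $W_p(\mu_K',\nu_K)$ are all $O(\rho_K)$. So it suffices to show that $W_p(\mu_K,\nu_K)\lesssim K\rho_K$. We have
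\begin{equation}\label{eq:levels}
\|\mu_k-\nu_k\|_{TV}\lesssim KE_k,\qquad\C\big((\varphi_k)_\#\nu_{k+1},\nu_k\big)\lesssim\rho_k^pE_k.
\end{equation}
The first bound is Proposition \ref{prop:tv}. The second is Lemma \ref{lem:path} for $\mu_{k+1}$ and $\mu_k$: by \eqref{eq:margin} and the triangle inequality, the excess of $(x,z)\in Z_{k+1}\times Z_k$ is at least
\[
\big(d(x,z)-d(x,\varphi_k(x))\big)^p\gtrsim c(\varphi_k(x),z).
\]

Write $\bar\varphi_k=\varphi_k\circ\dots\circ\varphi_{K-1}$, and let $\bar\varphi_K$ be the identity. The map $\bar\varphi_k$ moves points by $O(\rho_k)$ and fixes $\rho_k\Z^n$. Starting from $\sigma_K=\nu_K$, we construct measures $\sigma_k$ on $\rho_K\Z^n\cap[-2b,2b]^n$ with $(\bar\varphi_k)_\#\sigma_k=\nu_k$. Given $\sigma_{k+1}$, couple $x$ of law $\sigma_{k+1}$ with $z$ of law $\nu_k$ so that the pair $(\bar\varphi_k(x),z)$ is optimal. Leave $x$ in place if $\bar\varphi_k(x)=z$, and move it to $z$ otherwise. Let $\sigma_k$ be the law of the result. Distinct points of $Z_k$ are at distance $\gtrsim\rho_k$, so \eqref{eq:levels} gives
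\[
\C(\sigma_k,\sigma_{k+1})\lesssim\rho_k^pE_k,\qquad\|\sigma_k-\sigma_{k+1}\|_{TV}\lesssim E_k.
\]
Since $\sum_{j<k}E_j\lesssim E_k$, the measure $\sigma=\sigma_{k_0}$ satisfies
\[
W_p(\sigma,\nu_K)\lesssim K\rho_K,\qquad\|(\bar\varphi_k)_\#(\sigma-\mu_K)\|_{TV}\lesssim KE_k\quad(k_0\le k\le K).
\]

Now use the standard multiscale coupling (compare \cite{FG}). Match as much mass of $\sigma$ and $\mu_K$ as possible within the fibres of $\bar\varphi_K$, then match the remainder within the fibres of $\bar\varphi_{K-1}$, and so on. The mass still unmatched after level $k$ is $O(KE_k)$. Therefore
\[
\C(\sigma,\mu_K)\lesssim K\sum_{k=k_0}^K\rho_k^pE_k\lesssim(K\rho_K)^p.
\]
Indeed, the sum is at most $K\rho_K^p$ if $p\ge2$, and it is a geometric sum of order $\rho_K^p$ if $p<2$.

Since $o$ was arbitrary, the theorem holds for measures supported near any given point.

\emph{Step 2 -- General measures, $p=1$.}
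Let $B$ be a closed ball to which Step 1 applies. Let $f$ be $1$-Lipschitz and vanish outside the corresponding open ball. Then $\min_{y\in B}\{d(\cdot,y)+f(y)\}=f+d(\cdot,B)$, so
\[
\mu\big(f+d(\cdot,B)\big)=\min_{\supp\eta\subset B}\{W_1(\mu,\eta)+\eta(f)\}.
\]
By Step 1, the right side changes by $O(\eps^{1/2}\log(1/\eps))$ when $\mu$ is replaced by $\mu'$. Subtracting the case $f=0$ gives the same bound for $|\mu(f)-\mu'(f)|$. A finite Lipschitz partition of unity and Kantorovich--Rubinstein duality complete this case.

\emph{Step 3 -- General measures, $p>1$.}
Fix a small $t>0$, and a Lipschitz map $S\colon M\to M$ with $S(\exp_o(tv))=\exp_ov$ for $|v|\le2\diam M$. Write $\mu$ as the law of $\exp_ov$ for a random minimizing $v$, and let $\nu$ be the law of $\exp_o(tv)$. Then $S_\#\nu=\mu$, and Step 1 applies to $\nu$. We claim that
\begin{equation}\label{eq:short}
J(y,x):=t^{1-p}c(o,y)+(1-t)^{1-p}c(y,x)-c(o,x)\gtrsim d(S(y),x)^q.
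\end{equation}
The integral of $J$ under an optimal coupling of $\nu$ and $\mu$ is zero, so under an optimal coupling of $\nu'$ and $\mu'$ it is $O(\eps)$. Hence \eqref{eq:short} gives $W_p(S_\#\nu',\mu')\lesssim\eps^{1/q}$. As $W_p(S_\#\nu',\mu)\lesssim W_p(\nu',\nu)$, the theorem follows.

To prove \eqref{eq:short}, put $a_1=d(o,y)/t$, $\ a_2=d(y,x)/(1-t)$ and $\ell=d(o,x)$. Then $\ell\le ta_1+(1-t)a_2$ and $J=ta_1^p+(1-t)a_2^p-\ell^p$. On the compact set where $a_1\ge2\diam M$ the function $J$ is positive, so we may assume that $a_1<2\diam M$.

Let $-tv_1$ and $(1-t)v_2$ be minimizing vectors at $y$ pointing to $o$ and $x$. Then $S(y)=\exp_y((1-t)v_1)$, so $d(S(y),x)\lesssim|v_1-v_2|$. For $y'=\exp_yu$, inequality \eqref{eq:sc} gives
\[
\ell^2\le\frac{d(o,y')^2}t+\frac{d(y',x)^2}{1-t}\le ta_1^2+(1-t)a_2^2+2\inner{v_1-v_2}u+C|u|^2.
\]
Optimizing in $u$, we get $J_2:=ta_1^2+(1-t)a_2^2-\ell^2\gtrsim|v_1-v_2|^2$. If $p\ge2$, then $J\ge(\ell^2+J_2)^{p/2}-\ell^p\ge J_2^{p/2}$. If $p<2$, then $s^p-\gamma s^2$ is convex and increasing on the relevant bounded interval for small $\gamma>0$, and so $J\ge\gamma J_2$.
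\end{proof}

\section{Quantitative rigidity over closed manifolds}

It remains to normalize an arbitrary correspondence while changing $\eps$ by only a constant factor. We begin with the exact case.

\begin{lemma}\label{lem:exact}
If $Y$ is a compact metric space and $\Phi\colon\Wp(M)\to\Wp(Y)$ is a surjective isometry, then $\Phi=\phi_\#$ for a surjective isometry $\phi\colon M\to Y$.
\end{lemma}

\begin{proof}
Let $\nu$ maximize the energy $\iint c\dd\nu\dd\nu$ on $M$. The energy of $\int\Phi(\delta_a)\dd\nu(a)$ exceeds that of $\nu$ by
\[
\iint G\big(\Phi(\delta_a),\Phi(\delta_{a'})\big)\dd\nu(a)\dd\nu(a').
\]
The same argument for $\Phi^{-1}$ shows that the maximal energies on $M$ and $Y$ agree. So the continuous nonnegative integrand vanishes on $\supp\nu\times\supp\nu$. Taking $a=a'$, we find $a\in M$ and $b\in Y$ with $\Phi(\delta_a)=\delta_b$.

In any Wasserstein space, convexity and Minkowski's inequality give
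\[
W_p(\alpha,\eta)\le\Big(\int W_p(\alpha,\delta_y)^p\dd\eta(y)\Big)^{1/p}\le W_p(\alpha,\delta_b)+W_p(\delta_b,\eta).
\]
Say that $\eta$ is \emph{aligned} with $(\alpha,\delta_b)$ if the two outer terms are equal. In that case $\delta_y$ is aligned too, for every $y\in\supp\eta$.

Let $x\ne a$ lie outside the cut locus of $a$. Extend the minimizing geodesic from $x$ through $a$ up to the cut point $z$ of $x$. Then $z\ne a$, and $x$ is the cut point of $z$ in the reverse direction. So every measure aligned with $(\delta_z,\delta_a)$ is supported on the segment from $a$ to $x$. Among these, $\delta_x$ is the only one at distance at least $d(a,x)$ from $\delta_a$.

Choose $y\in\supp\Phi(\delta_x)$ with $d(b,y)\ge d(a,x)$. Then $\delta_y$ is aligned with $(\Phi(\delta_z),\delta_b)$, and therefore $\Phi^{-1}(\delta_y)=\delta_x$. By density, $\Phi(\delta_x)=\delta_{\phi(x)}$ for all $x$, where $\phi$ is an isometric embedding.

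The map $\Phi^{-1}\circ\phi_\#$ embeds the compact space $\Wp(M)$ isometrically into itself, so it is onto. It fixes all Dirac masses, so its graph is a normalized $\eps$-correspondence for every $\eps>0$. By Theorem \ref{thm:norm}, it is the identity.
\end{proof}

\begin{lemma}\label{lem:soft}
For every $\tau>0$ there is $\eps>0$ with the following property. For every compact $Y$ and every $\eps$-correspondence between $\Wp(M)$ and $\Wp(Y)$, there is a Borel map $\psi_0\colon Y\to M$ with $W_p(\mu,(\psi_0)_\#\nu)\le\tau$ whenever $\mu\sim\nu$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples $Y_j$ with $\eps_j\to0$. The spaces $Y_j\subset\Wp(Y_j)$ are uniformly totally bounded. By Gromov's compactness theorem, after passing to a subsequence they lie in one compact space and converge there to a set $Y$ in Hausdorff distance. A further subsequence of the closures of the relations converges to a $0$-correspondence between $\Wp(M)$ and $\Wp(Y)$. By Lemma \ref{lem:exact}, this is the graph of some $\phi_\#$. For large $j$, a nearest point map $Y_j\to Y$ followed by $\phi^{-1}$ has the required property, a contradiction.
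\end{proof}

\begin{lemma}\label{lem:base}
If $\psi\colon M\to M$ satisfies $|c(\psi(x),\psi(y))-c(x,y)|\le\eps$ for all $x,y$, then $\psi$ is uniformly within $C\eps$ of an isometry.
\end{lemma}

\begin{proof}
Otherwise there are maps $\psi_j$ whose distances $D_j$ from the isometry group satisfy $D_j/\eps_j\to\infty$. By compactness $D_j\to0$, and we may assume that the identity is a nearest isometry. Write $\psi_j(x)=\exp_x(D_jX_j(x))$, so that $\sup|X_j|=1$. The first variation formula gives
\begin{equation}\label{eq:killing}
\inner{X_j(x)}{\nabla_xd(x,y)}+\inner{X_j(y)}{\nabla_yd(x,y)}\to0,
\end{equation}
uniformly on compact sets of distinct pairs closer than the injectivity radius.

Cover $M$ by finitely many small balls on which suitable functions $d(\cdot,y_1),\dots,d(\cdot,y_n)$ are coordinates. Pass to a subsequence along which $X_j$ converges at all these points $y_i$. By \eqref{eq:killing}, the fields $X_j$ converge uniformly to a smooth field whose flow preserves small distances. Its flow at time $D_j$ is an isometry within $o(D_j)$ of $\psi_j$, a contradiction.
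\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected Riemannian manifold, $p\ge1$ and $q=\max\{2,p\}$. There is $C=C(M,p)$ with the following property. Let $Y$ be a compact metric space, let $0<\eps\le1/2$, and let $\sim$ be an $\eps$-correspondence between $\Wp(M)$ and $\Wp(Y)$. Then there is a Borel map $\psi\colon Y\to M$ with $C\eps$-dense image such that
\begin{equation}\label{eq:psi}
|d(\psi(y),\psi(y'))^p-d(y,y')^p|\le C\eps\qquad(y,y'\in Y)
\end{equation}
and
\[
W_p(\mu,\psi_\#\nu)\le C\eps^{1/q}\log(1/\eps)\qquad\text{whenever }\mu\sim\nu.
\]
If $Y=M$, then $\psi$ can be chosen to be an isometry.
\end{theorem}

\begin{proof}
We may assume that $\eps$ is small. Fix a finitely supported probability measure $\omega=\sum t_j\delta_{a_j}$ whose support is $r_0/2$-dense in $M$. Choose $\tau,m_0>0$ so that every $\sigma$ with $W_p(\sigma,\omega)\le7\tau$ gives mass at least $m_0$ to every ball of radius $r_0$. For such $\sigma$, inequality \eqref{eq:sep}, used for $(y,y')$ and for $(y',y)$, shows that $\dev_\sigma(c(\cdot,y)-c(\cdot,y'))\ge m_0\kappa\,d(y,y')$. By Lemma \ref{lem:gain}, for every $\beta$,
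\begin{equation}\label{eq:spread}
\min_{x\in\supp\beta}W_1(\beta,\delta_x)\le\iint d\dd\beta\dd\beta\lesssim G(\beta,\sigma).
\end{equation}
Let $\psi_0$ be given by Lemma \ref{lem:soft} for this $\tau$.

\emph{Step 1 -- Partners of Dirac masses on $Y$.}
Choose $\alpha_j$ and $\sigma$ with $\delta_{a_j}\sim\alpha_j$ and $\sigma\sim\sum t_j\alpha_j$. Then $W_p(\sigma,\omega)\le2\tau$. If $\delta_x\sim\alpha$, convexity gives
\[
\T_\sigma(x)\le\sum t_j\C(\alpha,\alpha_j)+\eps\le\T_\omega(x)+2\eps.
\]
If $\beta\sim\delta_y$, then, because $\C(\delta_y,\cdot)$ is affine,
\[
\C(\beta,\sigma)\ge\sum t_j\C(\delta_y,\alpha_j)-\eps\ge\beta(\T_\omega)-2\eps\ge\beta(\T_\sigma)-4\eps.
\]
Thus $G(\beta,\sigma)\le4\eps$. By \eqref{eq:spread}, $\beta$ is within $C\eps$ of a Dirac mass in $W_1$.

Partition $Y$ into finitely many Borel sets of diameter at most $\eps$. Apply this conclusion to one point $y$ of each set, and let $\psi$ map the set to the location of the resulting Dirac mass. Then \eqref{eq:lip} gives \eqref{eq:psi}, and also
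\begin{equation}\label{eq:pot}
|\T_\mu(\psi(y))-\T_\nu(y)|\lesssim\eps\qquad(\mu\sim\nu,\ y\in Y).
\end{equation}
By \eqref{eq:psi}, the map $\psi_\#$ changes $\C$ and $G$ by $O(\eps)$. For small $\eps$, the maps $\psi$ and $\psi_0$ are uniformly within $4\tau$ of each other.

\emph{Step 2 -- Partners of Dirac masses on $M$.}
Choose $y_j\in Y$ with $d(\psi_0(y_j),a_j)\le\tau$. Choose $\beta_j$ and $\tilde\sigma$ with $\beta_j\sim\delta_{y_j}$ and $\sum t_j\beta_j\sim\tilde\sigma$. Then $W_p(\psi_\#\tilde\sigma,\omega)\le7\tau$. In particular, $\psi(Y)$ meets every ball of radius $r_0$.

Let $\delta_x\sim\alpha$. The computation in Step 1, with the two spaces exchanged, gives $G(\alpha,\tilde\sigma)\le4\eps$. By \eqref{eq:spread}, there is $x^*\in\psi(Y)$ with $W_1(\psi_\#\alpha,\delta_{x^*})\lesssim\eps$. Now \eqref{eq:psi} and \eqref{eq:pot} show that $|c(x,\cdot)-c(x^*,\cdot)|\lesssim\eps$ on $\psi(Y)$. By \eqref{eq:sep}, $d(x,x^*)\lesssim\eps$. Hence $\psi(Y)$ is $C\eps$-dense, and $W_1(\psi_\#\alpha,\delta_x)\lesssim\eps$.

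\emph{Step 3 -- Normalization.}
Relate $\mu,\mu'\in\Wp(M)$ if there is $\nu$ with $\mu\sim\nu$ and $W_1(\psi_\#\nu,\mu')\le C_1\eps$. If $C_1$ is large, Step 2 shows that every $\mu'$ has a partner and that each Dirac mass is related to itself. By \eqref{eq:lip} and \eqref{eq:psi}, this is a normalized $C\eps$-correspondence. Theorem \ref{thm:norm} gives the required estimate. If $Y=M$, replace $\psi$ by the isometry from Lemma \ref{lem:base}.
\end{proof}

Estimate \eqref{eq:intro} follows by applying the theorem to the correspondence of an $\eps$-isometry. Since $|s-t|^p\le|s^p-t^p|$ for $s,t\ge0$, we also obtain a quantitative recovery of the base space.

\begin{corollary}
If $Y$ is a compact metric space and $d_{GH}(\Wp(M),\Wp(Y))\le\eps\le1$, then $d_{GH}(M,Y)\le C\eps^{1/p}$, with $C=C(M,p)$.
\end{corollary}

\section{Optimality of the estimate}

For a map $\Phi\colon\Wp(M)\to\Wp(M)$, let
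\[
D(\Phi)=\inf_\psi\sup_\mu W_p(\Phi(\mu),\psi_\#\mu),
\]
where $\psi$ runs over the isometries of $M$. If $\Phi$ fixes all Dirac masses, the triangle inequality gives $2D(\Phi)\ge\sup_\mu W_p(\Phi(\mu),\mu)$.

\begin{theorem}\label{thm:sharp}
For every $M$, $p\ge1$ and $0<\eps\le1$, there is a bijection $\Phi$ of $\Wp(M)$ whose graph is a $C\eps$-correspondence and for which $D(\Phi)\gtrsim\eps^{1/p}$. If $p\le2$, then $\Phi$ is also a $C\eps$-isometry.
\end{theorem}

\begin{proof}
Fix a nonconstant Lipschitz function $f$, and let $\Phi(\mu)=e^{\eps f}\mu/\mu(e^{\eps f})$. Its inverse is obtained by replacing $f$ with $-f$.

Let $\pi$ be an optimal coupling of $\mu$ and $\nu$, and put $r=W_p(\mu,\nu)$. The densities $a=\mathrm d\Phi(\mu)/\mathrm d\mu$ and $b=\mathrm d\Phi(\nu)/\mathrm d\nu$ satisfy $|a(x)-b(y)|\lesssim\eps(d(x,y)+r)$. So $\min\{a(x),b(y)\}\pi$ can be completed to a coupling of $\Phi(\mu)$ and $\Phi(\nu)$ by adding mass $O(\eps r)$. Hence
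\[
\C(\Phi(\mu),\Phi(\nu))\le r^p+C\eps r.
\]
For $p\le2$ this is at most $(r+C'\eps)^p$. The same bounds hold for the inverse.

Finally, $\Phi$ fixes Dirac masses. For fixed $x,y$ with $f(x)\ne f(y)$, it changes the weights of $\frac12(\delta_x+\delta_y)$ by an amount of order $\eps$. So it moves this measure by $\gtrsim\eps^{1/p}$.
\end{proof}

Unit spheres all have diameter $\pi$, and from dimension two on they have the same curvature. Nevertheless, no stability estimate holds for all of them at once. The construction adapts the logarithmic twisting of Kalton and Peck \cite{KP}; see \cite{Ka} for almost isometries of Euclidean balls.

\begin{theorem}\label{thm:sphere}
Let $p\ge1$ and $n\ge2$. There is a bijection $\Phi$ of $\Wp(\mathbb S^{2n-1})$ whose graph is a $C(\log n)^{-1/2}$-correspondence, with $C$ depending only on $p$, and for which $D(\Phi)\ge\pi/4$.
\end{theorem}

\begin{proof}
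View the sphere in $\mathbb C^n$. The matrix $\Sigma_\mu=\int xx^*\dd\mu(x)$ is positive semidefinite with trace one, and $\mu$ is supported in its range. We take complex powers on that range. Put $\tau=\pi/\log n$ and
\[
\Phi(\mu)=(\Sigma_\mu^{i\tau})_\#\mu.
\]
Since $\Sigma_{\Phi(\mu)}=\Sigma_\mu$, replacing $\tau$ with $-\tau$ gives the inverse. The map $\Phi$ fixes Dirac masses. It sends the uniform measure on an orthonormal basis to its antipodal image, which is at distance $\pi/2$. So $D(\Phi)\ge\pi/4$.

Let $\gamma$ be an optimal coupling of $\mu$ and $\nu$, and let $\omega(x,y)$ be a complex Borel function with $|\omega|\le1$. By the Cauchy--Schwarz inequality,
\[
\int\omega\,xy^*\dd\gamma=\Sigma_\mu^{1/2}A\,\Sigma_\nu^{1/2}
\]
for a matrix $A$ of operator norm at most one. By H\"older's inequality for Schatten norms, the holomorphic function $F(z)=\tr(\Sigma_\mu^{1/2+z}A\,\Sigma_\nu^{1/2-z})$ is bounded by one for $|\operatorname{Re}z|<1/2$. The Schwarz lemma gives $|F(i\tau)-F(0)|\le4\tau$. Choosing $\omega$ to cancel the phase, we get
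\[
\int\big|\inner{\Sigma_\mu^{i\tau}x}{\Sigma_\nu^{i\tau}y}-\inner xy\big|\dd\gamma\le4\tau.
\]
The cost is $\arccos^p(\operatorname{Re}\inner xy)$, and $\arccos^p$ is $\frac12$-H\"older. Therefore $\C(\Phi(\mu),\Phi(\nu))\le\C(\mu,\nu)+C\sqrt\tau$. The same bound for the inverse completes the proof.
\end{proof}

\end{document}
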